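\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dds}{\frac{d}{ds}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The large fidelity limit of Cahn--Hilliard inpainting\\ with the double obstacle potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

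\begin{document}
\maketitle

\begin{abstract}
Cahn--Hilliard inpainting with the double obstacle potential is known to admit global and stationary solutions for every value of the fidelity parameter $\alpha$. Which image these solutions reconstruct, and whether they continue the edges of the data as $\alpha\to\infty$, has remained open. We answer both questions for binary images. In the plane, all weak solutions approach the same image after a time of order $\alpha^{-1/2}$, uniformly for all later times and all initial data. In the damaged region this image is the sign of a harmonic function, determined by an obstacle problem that contains no parameters, and it continues the known edges without a kink. For stationary solutions we prove convergence in up to three dimensions, together with a pointwise bound of optimal order for the chemical potential.
\end{abstract}

\noindent\textbf{Key words. } Inpainting, Cahn--Hilliard model, double obstacle potential, binary images, large fidelity limit, isophotes

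\medskip
\noindent\textbf{AMS subject classification. } 49J40, 94A08, 35K55, 35B25, 35B40

\section{Introduction}

An inpainting method fills a damaged part of an image using the information around it. Since the work of Bertalmio, Sapiro, Caselles and Ballester \cite{BSCB}, a basic test for such a method has been whether the isophotes, which for a binary image are its edges, keep their direction on entering the damaged region.

We consider the phase field method of Bertozzi, Esedo\={g}lu and Gillette \cite{BEG} with the double obstacle potential, a choice put forward in \cite{Bosch}. Let $I$ be an image on a bounded domain $\Omega\subset\R^d$ whose values in $D\subset\Omega$ are lost. With $\lambda=\alpha\chi_{\Omega\setminus D}$, and with $\beta$ the subdifferential of the indicator function of $[-1,1]$, the model reads
\begin{subequations}\label{CH}
\begin{alignat}{2}
\pd_t u&=\Delta w+\lambda(I-u)\quad&&\text{in }\Omega\times(0,\infty),\label{CH1}\\
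w+\eps^{-1}u+\eps\Delta u&\in\beta(u)&&\text{in }\Omega\times(0,\infty),\label{CH2}\\
\pd_nu=\pd_nw&=0&&\text{on }\pd\Omega\times(0,\infty).
\end{alignat}
\end{subequations}
Here $\eps>0$ is the interfacial parameter and $\alpha>0$ is the fidelity parameter, which is large in applications. By a weak solution we mean a pair with
\[
u\in L^2(0,T;H^2_n)\cap H^1(0,T;(H^1)'),\qquad w\in L^2(0,T;H^1)\qquad\text{for all }T>0,
\]
that satisfies \eqref{CH1} in $(H^1)'$ and \eqref{CH2} almost everywhere.

Garcke, Lam and Styles \cite[Theorems 1 and 2]{GLS} proved the existence of weak solutions and of stationary solutions $(u,w)\in H^2_n\times H^2_n$ for all $\alpha,\eps>0$. Their result holds for $d\le3$ and convex or $C^{1,1}$ domains, provided that
\begin{equation}\label{GLSass}
D\text{ is measurable},\qquad |I|\le1,\qquad I\not\equiv1\text{ and }I\not\equiv-1\text{ in }\Omega\setminus D.
\end{equation}
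Their estimates are not uniform in $\alpha$, and they leave open whether isophotes are matched as $\alpha\to\infty$. For a smooth potential and $I\in C^2$, such matching was obtained for stationary solutions in \cite{BEGanal}. Stationary solutions for the quartic potential were constructed in \cite{BHS} for $\alpha$ at least of order $\eps^{-3}$. For logarithmic potentials there are results on existence \cite{CFM,GSS}, on attractors \cite{Lam} and on optimal control \cite{BCFG}, and the last paper also studies the undamaged region for large $\alpha$. To our knowledge, the image reconstructed by \eqref{CH} has not been identified in the limit $\alpha\to\infty$. As \eqref{CH} has no known Lyapunov functional, it is not even clear that this image is independent of time and of the initial guess.

Our first contribution is a limit problem for binary $I$. It has a unique solution $V$, which depends on neither $\alpha$ nor $\eps$. In the plane, the zero set of $V$ prolongs the known edges as $C^1$ curves (Theorem~\ref{thm:limit}).

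Our second and main contribution sharpens \cite[Theorem 1]{GLS} for planar binary images. The weak solutions obey estimates of optimal order in $\alpha$ that are uniform in time and in the initial datum. Moreover, as $\alpha\to\infty$ and $t\sqrt\alpha\to\infty$, all of them satisfy
\[
u(t)\to\sgn V\ \text{ in }D\cap\{V\neq0\},\qquad \frac{w}{\sqrt{\alpha\eps}}\to\frac{V}{\sinh(\pi/2)},
\]
see Theorem~\ref{thm:time}. This answers the question of \cite{GLS} on isophotes for binary images.

Our third contribution sharpens \cite[Theorem 2]{GLS}. Under \eqref{GLSass} alone, every stationary solution satisfies $|w|\le4\sqrt{\alpha\eps}+\eps^{-1}$. For binary images the above limit holds for $d\le3$ whenever $\alpha\eps^3\to\infty$ (Theorem~\ref{thm:stat}).

We point out what is not proved. The time-dependent result is restricted to $d=2$ and fixed $\eps$, we obtain no rate of convergence, and we do not treat the limit for smooth grayscale images as in \cite{BEGanal}.

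The paper is organised as follows. Sec.~\ref{sec:limit} introduces the limit problem and the rescaled equations. Sec.~\ref{sec:time} treats the time-dependent problem. Sec.~\ref{sec:stat}, which does not rely on Sec.~\ref{sec:time}, treats the stationary problem.

\paragraph{Notation.} Function spaces and integrals are taken over $\Omega$ unless indicated otherwise. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the scalar product and norm of $L^2$, and $\inner{\cdot}{\cdot}$ for the pairing of $(H^1)'$ with $H^1$. Further, $H^2_n=\{f\in H^2:\pd_nf=0\text{ on }\pd\Omega\}$ and $f^\pm=\max(\pm f,0)$.

\section{The limit problem}\label{sec:limit}

We work with the following assumptions.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$]
\item\label{A1} $\Omega\subset\R^d$, $d\le3$, is a bounded domain that is convex or of class $C^{1,1}$. The set $D$ is open with Lipschitz boundary, and $\ov D\subset\Omega$. We put $G=\Omega\setminus\ov D$.
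\item\label{A2} $I=\pm1$ on disjoint open sets $G_\pm\subset G$, and the edge set $\Gamma=\ov{G_+}\cap\ov{G_-}$ satisfies $G\setminus\Gamma=G_+\cup G_-$. There is a compact set $\Sigma\subset\Gamma$ with $\mathcal H^{d-2}(\Sigma)<\infty$ (empty if $d=1$) such that $\Gamma_0=\Gamma\setminus\Sigma$ is a nonempty $C^1$ hypersurface in $G$, with $G_+$ on one side and $G_-$ on the other.
\end{enumerate}
For planar images we also use the following condition.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$,ref=$\mathrm{A\arabic*}$,start=3]
\item\label{A3} $d=2$, and $\Omega$ is of class $C^{1,1}$ or a rectangle. The set $\Gamma$ consists of finitely many disjoint simple $C^2$ curves, closed or not, and $\Sigma$ is the set of their endpoints. Every endpoint lies on $\pd G$, and near it $\pd G$ is a $C^1$ curve transversal to $\Gamma$.
\end{enumerate}

Let $\TT$ be the set of nonnegative Lipschitz functions on $\ov\Omega$ that vanish near $\Gamma$. We seek $V\in L^\infty\cap H^1_{\rm loc}(\ov\Omega\setminus\Gamma)$ such that
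\begin{subequations}\label{LP}
\begin{align}
&IV\ge0\text{ in }G,\qquad V(x)\to\pm1\text{ as }x\in G_\pm\text{ tends to a point of }\Gamma_0,\label{L1}\\
&(\nabla V,\nabla\varphi)\ge0\quad\text{for all }\varphi\in H^1\text{ vanishing near }\Gamma\text{ with }I\varphi\ge0\text{ in }G,\label{L2}\\
&(\nabla V,\nabla(\psi V))\le0\quad\text{for all }\psi\in\TT.\label{L3}
\end{align}
\end{subequations}
Limits are understood up to null sets. By \eqref{L2}, $V$ is harmonic in $D$, superharmonic in $\Omega\setminus\ov{G_-}$ and subharmonic in $\Omega\setminus\ov{G_+}$.

\begin{thm}\label{thm:limit}
Under \eqref{A1} and \eqref{A2}, problem \eqref{LP} has exactly one solution $V$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If every component of $G_+$ and of $G_-$ has a boundary point on $\Gamma_0$, then $V\ne0$ a.e.\ in $D$.
\item If \eqref{A3} holds and $x_0\in\Sigma\cap\pd D$, then near $x_0$ the set $D\cap\{V=0\}$ is an arc across which $V$ changes sign, and its union with $\Gamma$ is a $C^1$ curve.
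\end{enumerate}
\end{thm}

We define the limit image by $u_\infty=I$ in $G$ and $u_\infty=\sgn V$ in $D$, and we put $\Omega_*=G\cup(D\cap\{V\ne0\})$.

\begin{remark}
The hypothesis of (i) holds whenever $G$ is connected, because $\Sigma$ is too small to disconnect $G$. In that case $\Omega_*$ has full measure.

Consider the bounded harmonic function in $\Omega\setminus\Gamma$ with values $\pm1$ on the two sides of $\Gamma_0$ and zero Neumann data on $\pd\Omega$. If it has the sign of $I$ in $G$, then it equals $V$. Harmonic interpolation of two-sided edge data is known in computer graphics under the name of diffusion curves \cite{Orzan}.
\end{remark}

\subsection{Uniqueness and continuation of edges}

The existence of $V$ is proved in Sec.~\ref{sec:stat}. We begin with an inequality that will be used again later. Let $Y$ be a positive multiple of a solution, and let $W\in H^1_{\rm loc}(\ov\Omega\setminus\Gamma)$ satisfy $IW\ge0$ in $G$ and \eqref{L3}. Expanding, and applying \eqref{L2} to $Y$ with $\varphi=\psi W$, we find
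\begin{equation}\label{mono}
\big(\nabla(W-Y),\nabla(\psi(W-Y))\big)\le-(\nabla W,\nabla(\psi Y))\qquad\text{for all }\psi\in\TT.
\end{equation}

\paragraph{Uniqueness.} For two solutions the right-hand side of \eqref{mono} is nonpositive by \eqref{L2}. Their difference $Z$ therefore satisfies $(\nabla Z^2,\nabla\psi)\le0$ for all $\psi\in\TT$. For $\eta>0$, the bounded function $f=(Z^2-\eta)^+$ is a subsolution in the same sense, and it vanishes near $\Gamma_0$.

Since $\mathcal H^{d-2}(\Sigma)<\infty$, the set $\Sigma$ has zero capacity \cite[\S4.7]{EG}. So there are Lipschitz functions $0\le\chi_j\le1$ that vanish near $\Sigma$ and tend to $1$ in $H^1$. Testing with $\chi_j^2f$ gives $\norm{\chi_j\nabla f}\le2\norm{f\nabla\chi_j}\to0$. Hence $f$ is constant, so $f=0$. As $\eta$ is arbitrary, $Z=0$.

\paragraph{Proof of (i).} On each component of $G_+$, the function $V$ is nonnegative, superharmonic and not identically zero, hence positive. Likewise $V<0$ in $G_-$.

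Suppose that $V\equiv0$ on a component $D_0$ of $D$, and pick $x\in\pd D_0\setminus\Sigma$. A small ball around $x$ meets no other component of $D$ and only one of $G_\pm$, say $G_+$. In this ball $V$ is nonnegative and superharmonic, and it vanishes on an open set. So it vanishes in the whole ball, a contradiction. Thus $V$ is a nontrivial harmonic function on each component of $D$, and (i) follows.

\paragraph{Proof of (ii).} Let $\vartheta$ be the polar angle about $x_0$, measured from the direction that prolongs $\Gamma$ beyond $x_0$. We take the branch that is continuous in $B_\rho(x_0)\setminus\Gamma$, oriented so that it is close to $\pm\pi$ on the $G_\pm$ side of $\Gamma$. By transversality, for small $\rho$ a cone $\{|\vartheta|<\vartheta_0\}$ lies in $D$, and $I\vartheta>0$ in $G\cap B_\rho(x_0)$.

Put $Z=V-\vartheta/\pi$. Since $\vartheta$ is harmonic, \eqref{L2} and \eqref{L3} give $(\nabla Z,\nabla(\psi Z))\le0$ for $\psi\in\TT$ supported in $B_\rho(x_0)$. Given $\eta>0$, decrease $\rho$ so that $f=(Z^2-\eta)^+$ vanishes near $\Gamma_0\cap B_\rho(x_0)$. Then $f$ is bounded and subharmonic in the punctured disc, so it extends subharmonically to the disc. An arc is not thin at its endpoint \cite[Theorem 3.8.3]{Ransford}, which means that $f(x_0)$ equals the upper limit of $f$ along the arc. Thus $f(x_0)=0$, and $f(x)\to0$ as $x\to x_0$ by upper semicontinuity.

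It follows that $Z(x)\to0$ as $x\to x_0$. By interior estimates for harmonic functions, $|x-x_0||\nabla Z(x)|\to0$ in the cone $\{|\vartheta|<\vartheta_0/2\}$. By the implicit function theorem, the zero set of $V$ in $D$ is near $x_0$ a polar graph $\vartheta=\vartheta(\rho)$, with $\vartheta(\rho)\to0$ and $\rho\vartheta'(\rho)\to0$ as $\rho\to0$. This proves (ii).

\subsection{The rescaled equations}

We set
\[
h=(\eps/\alpha)^{1/4},\qquad\theta=(\alpha\eps^3)^{-1/2}=h^2/\eps^2,\qquad W=w/\sqrt{\alpha\eps},\qquad s=\sqrt{\alpha\eps}\,t .
\]
Then \eqref{CH} becomes
\begin{subequations}\label{R}
\begin{align}
\inner{\pd_su}{\varphi}+(\nabla W,\nabla\varphi)&=h^{-2}\int_G(I-u)\varphi\qquad\text{for all }\varphi\in H^1,\label{R1}\\
W&=-h^2\Delta u-\theta u+\zeta,\qquad\zeta\in\beta(u).\label{R2}
\end{align}
\end{subequations}
Throughout we write $v=1-u$. The system is invariant under $(u,W,I)\mapsto-(u,W,I)$, so it suffices to prove one-sided statements. Since $\nabla u$ and $\Delta u$ vanish a.e.\ on $\{|u|=1\}$, we have
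\begin{equation}\label{facts}
\zeta\Delta u=0,\quad\ h^2|\Delta u|\le|W|+\theta,\quad\ (I-u)\zeta\le0,\quad\ h^2\Delta v\ge W-\theta\ \text{ on }\{v>0\}.
\end{equation}
As $(u\pm1)\zeta\ge0$, testing \eqref{R2} with $\psi(u\pm1)$ for $0\le\psi\in C_c^\infty(\Omega)$ gives
\begin{equation}\label{sign}
\int\psi\,(u\pm1)W\ge-2\theta\int\psi-2h^2\int|\Delta\psi|.
\end{equation}
In particular, if $h,\theta\to0$, $W$ converges strongly in $L^2$ and $u$ converges weakly, then the limits satisfy $uW=|W|$.

Near an edge, solutions will be described by an explicit profile. Put
\[
p=1/\sinh(\pi/2),\qquad a=\pi/\sqrt2 .
\]
Let $U$ and $\Phi$ be the odd functions with $U=1$ and $\Phi=p$ on $[a,\infty)$, and
\[
U(y)=1-p\sin\tfrac{a-y}{\sqrt2}\sinh\tfrac{a-y}{\sqrt2},\qquad\Phi(y)=p\cos\tfrac{a-y}{\sqrt2}\cosh\tfrac{a-y}{\sqrt2}\qquad\text{for }0\le y\le a.
\]
Both are of class $C^{1,1}$, we have $|U|<1$ on $(-a,a)$, and
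\begin{equation}\label{profile}
\Phi''=U-\sgn y,\qquad\Phi+U''=p\,\sgn(y)\chi_{\{|y|>a\}}\in\beta(U).
\end{equation}

The next lemma is a variant of Caffarelli's nondegeneracy estimate for the obstacle problem \cite{Caff}.

\begin{lem}\label{lem:sat}
For $d\le3$ there is $c_0>0$ with the following property. Let $\gamma>0$ and $\rho_0=h/\sqrt{c_0\gamma}$. Suppose that $v\in H^2(B_{\rho_0}(x))$ satisfies $0\le v\le2$ and $h^2\Delta v\ge\gamma-k$ a.e.\ on $\{v>0\}$, where $k\ge0$. If the mean of $k^2$ over $B_\rho(x)$ is at most $(c_0\gamma)^2$ for every $\rho\le\rho_0$, then $v(x)=0$.
\end{lem}

\begin{proof}
We show by induction that $v\le\gamma\rho^2/(8dh^2)$ in $B_\rho(x)$ for $\rho=2^{-j}\rho_0$. For $j=0$ this holds if $c_0\le1/(16d)$. Assume it for $\rho$, and let $y\in H^1_0(B_\rho(x))$ solve $-h^2\Delta y=k$. Then $0\le y\le Cc_0\gamma\rho^2/h^2$.

For $x'\in B_{\rho/2}(x)$, the function $v-y-\gamma|\cdot-x'|^2/(2dh^2)$ is subharmonic where it is positive, and it is nonpositive on $\pd B_\rho(x)$. Hence it is nonpositive at $x'$, that is, $v(x')\le y(x')$. For small $c_0$ this is the claim for $\rho/2$. Since $v$ is continuous, $v(x)=0$.
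\end{proof}

\section{The time-dependent problem}\label{sec:time}

\begin{thm}\label{thm:time}
Assume \eqref{A1}--\eqref{A3}, fix $\eps>0$, and write $\tau=(\alpha\eps)^{-1/2}$. There are $\alpha_0$ and $C$ such that for $\alpha\ge\alpha_0$ every weak solution of \eqref{CH} satisfies
\begin{equation}\label{wbound}
\frac1\tau\int_t^{t+\tau}\norm{w}^2\,dt'\le C\alpha\qquad\text{for all }t\ge\tau.
\end{equation}
Furthermore, for every $\eta>0$ there is $N$ such that for $\alpha\ge N$ every weak solution satisfies
\begin{equation}\label{conv}
\int_{\Omega_*}|u(t)-u_\infty|\,dx+\frac1\tau\int_{t-\tau}^t\Big\|\frac{w}{\sqrt{\alpha\eps}}-pV\Big\|\,dt'\le\eta\qquad\text{for all }t\ge N\tau .
\end{equation}
The constants $\alpha_0$, $C$ and $N$ do not depend on the initial datum.
\end{thm}

\begin{remark}
By \eqref{conv}, the order of \eqref{wbound} is optimal. If $G$ is connected, the whole long-time dynamics of \eqref{CH} shrinks in $L^1(\Omega)$ to the single point $u_\infty$. In particular, the limit image depends on neither the initial guess nor $\eps$, however wide the damaged region is.
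\end{remark}

The proof uses a relative energy with respect to an approximate solution. The main obstacle is the jump of $\lambda$ across $\pd D$, which prevents the fidelity term from being monotone. We therefore obtain only a bounded error, not a small one. Convergence is then recovered from a maximum principle that holds at almost every fixed time (Lemma~\ref{lem:states}). In this section $h$ is small, and $C$ is independent of $h$, of $s$ and of the solution.

\subsection{Approximate solution and weights}

Let $\varrho=\dist(\cdot,\Gamma)$ and $\delta=\dist(\cdot,\Sigma)$, with $\delta=1$ if $\Sigma=\emptyset$. Put $r=\delta+h$. By transversality there is $c>0$ such that $\Omega\cap\{\varrho\le c\delta\}\subset G$.

We fix $J\in C^2(\ov\Omega\setminus\Gamma)$ and $\phi_\pm\in C^2(\ov\Omega\setminus\Sigma;[0,1])$, with derivatives of order $j\le2$ bounded by $C\delta^{-j}$, such that:
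\begin{itemize}
\item $J=I$ in $G$;
\item $\phi_+\phi_-=0$, and $\phi_+^2+\phi_-^2=1$ near $\pd D\setminus\Sigma$;
\item $\phi_\pm$ vanishes on $G_\mp$, on $\{\varrho\le c\delta\}$ and near $\pd\Omega$.
\end{itemize}
Near a point of $\Sigma\cap\pd D$ one takes functions of the polar angle, decreasing $c$ if necessary, and one patches them with a partition of unity.

Let $\LL=\{\varrho\le ah\}$. For a large fixed $L$, let $0\le\kappa\le1$ be smooth, with $\kappa=0$ for $\delta\le Lh$, $\kappa=1$ for $\delta\ge2Lh$, and $|D^j\kappa|\le Ch^{-j}$. On $\LL\cap\{\delta\ge Lh\}$ we then have $\varrho<c\delta$, and $I\varrho$ is the $C^2$ signed distance to $\Gamma$. Define
\[
\hat u=I\,U(\varrho/h)\ \text{ in }G,\qquad\hat W=\kappa J\,\Phi(\varrho/h)\ \text{ in }\Omega,\qquad z=u-\hat u,\qquad Z=W-\hat W .
\]
Then $\hat W$ is bounded and $\hat W\to pJ$ in $L^2$ as $h\to0$. By \eqref{profile}, equation \eqref{R1} takes the form
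\begin{equation}\label{rel1}
\inner{\pd_su}{\varphi}+(\nabla Z,\nabla\varphi)+h^{-2}\int_Gz\varphi=\inner f\varphi:=\int f_0\varphi-\int_{\pd\Omega}\varphi\,\pd_n\hat W,
\end{equation}
where $f_0=\Delta\hat W+h^{-2}\chi_G(I-\hat u)$ and
\begin{equation}\label{res}
|f_0|\le C(r^{-2}+h^{-1}\chi_\LL),\qquad|\pd_n\hat W|\le Ch^{-1}\chi_{\{\delta\le2Lh\}}\ \text{ on }\pd\Omega .
\end{equation}
Similarly, with $\hat\zeta=pI\chi_{\{\varrho>ah\}}\in\beta(\hat u)$, we have in $G\cap\{\delta>Lh\}$
\begin{equation}\label{rel2}
Z=-h^2\Delta z+\zeta-\hat\zeta+e,\qquad|e|\le Ch^2(r^{-2}+h^{-1}\chi_\LL).
\end{equation}

Let $R$ be a smooth function comparable to $\delta+h^{1/4}$, constant on $\{\delta\le h^{1/4}\}$, with $|\nabla R|+R|D^2R|\le C$. We use the weight $\omega=R^{2\sigma}$, where $\sigma\in(0,\frac12]$ will be chosen small. Constants denoted by $C_0$ are also independent of $\sigma$. Thus
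\[
|\nabla\omega|\le C_0\sigma\omega/R,\qquad|D^2\omega|\le C_0\sigma\omega/R^2 .
\]
We split the weight as $\omega=b_++b_-+b_0+b_c$, where
\[
b_\pm=\omega\kappa^2\phi_\pm^2,\qquad b_0=\omega\kappa^2(1-\phi_+^2-\phi_-^2),\qquad b_c=\omega(1-\kappa^2).
\]
The dissipation terms are
\[
P=\int\omega|\nabla Z|^2,\qquad\DD=\int_Gb_0\big(|\nabla z|^2+h^{-2}z(\zeta-\hat\zeta)\big)\ge0,
\]
and we abbreviate $\Lambda=(1+P)^{1/2}$.

We shall need the chain rule
\begin{equation}\label{chain}
\dds\int\omega\Big(\frac{h^2}2|\nabla u|^2-\frac\theta2u^2\Big)=\inner{\pd_su}{\omega W-g},\qquad g=h^2\nabla\omega\cdot\nabla u,
\end{equation}
which also holds with $\omega\equiv1$. Indeed, by \eqref{R2} the function $\omega(W+\theta u)-g\in L^2(0,T;H^1)$ is a subgradient at $u$ of the convex functional $\frac{h^2}2\int\omega|\nabla\cdot|^2$ on $\{|\cdot|\le1\}$. Applying the subgradient inequality to forward and backward difference quotients in $s$ gives \eqref{chain} in the sense of distributions.

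\subsection{Uniform estimates}

\paragraph{First estimate.} Testing \eqref{R1} with $u$ and using \eqref{R2} and \eqref{facts}, we obtain
\[
\frac12\dds\norm u^2+\frac34h^2\norm{\Delta u}^2\le Ch^{-2}.
\]
Since $\norm{\nabla u}^2\le\norm u\norm{\Delta u}$, the quantity $F=\frac{h^2}2\norm{\nabla u}^2+\frac{1-\theta}2\norm u^2$ is therefore bounded by $C$ on a subset of $(0,h^2)$ of positive measure.

We add the result of testing \eqref{R1} with $W$. Here $h^{-2}\int_G(I-u)W\le2\int|\Delta u|+C$, because $(I-u)\zeta\le0$. Using also $h^{-2}F\le\frac{h^2}2\norm{\Delta u}^2+Ch^{-2}$, we arrive at
\[
F'+h^{-2}F+\norm{\nabla W}^2\le Ch^{-2}.
\]
For $\psi\in C_c^\infty(G_\pm;[0,1])$, the function $m=\int\psi|u-I|$ satisfies
\[
m'+h^{-2}m=\pm(\nabla W,\nabla\psi)\le h\norm{\nabla W}^2+h^{-1}\norm{\nabla\psi}^2 .
\]
Applying Gronwall's inequality to $F$ and to $m+hF$ gives
\begin{equation}\label{E1}
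h^2\norm{\nabla u}^2\le C,\qquad\int\psi|u-I|\le Ch(1+\norm{\nabla\psi}^2)\qquad\text{for }s\ge1 .
\end{equation}
From now on $s\ge1$.

\paragraph{Second estimate.} Cover $\Omega$ by the discs of radius $2h^{1/4}$ around the points of $\Sigma$, by overlapping dyadic annuli around these points, and by one fixed outer Lipschitz domain, all intersected with $\Omega$. Each piece $A$, of diameter $\rho\ge h^{1/4}$, contains a disc of radius comparable to $\rho$ in $G_+$ and another in $G_-$.

Let $\psi_\pm$ be standard cutoff functions for these discs. By \eqref{E1}, $\int\psi_\pm(1\pm u)\ge\rho^2/C_0$. By \eqref{sign}, the average of $W$ with weight $\psi_+(1+u)$ is then at least $-C_0$, and its average with weight $\psi_-(1-u)$ is at most $C_0$. As $\hat W$ is bounded, Poincar\'e's inequality yields
\[
\rho^{-2}\int_AZ^2\le C_0\Big(1+\int_A|\nabla Z|^2\Big).
\]
Multiplying by $\rho^{2\sigma}$ and summing over the pieces, we obtain
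\begin{equation}\label{E2}
\int\omega R^{-2}(1+Z^2)\le C_0(P+\sigma^{-1}).
\end{equation}
We deduce that
\begin{equation}\label{E2b}
\int\omega\,(r^{-2}+h^{-1}\chi_\LL)(1+|Z|)+h^{-1}\int_{\pd\Omega\cap\{\delta\le2Lh\}}\omega|Z|\le C\Lambda .
\end{equation}
Indeed, the term with $\chi_\LL$ is at most $C(1+\norm{\omega Z}_{H^1})\le C\Lambda$, by the trace theorem on curves parallel to $\Gamma$. On $\{\delta\ge h^{1/4}\}$ the term with $r^{-2}$ is controlled by \eqref{E2} and the Cauchy--Schwarz inequality. On $\{\delta\le h^{1/4}\}$ we have $\omega\le Ch^{\sigma/2}$, while $\norm Z_{H^1}\le Ch^{-\sigma/4}\Lambda$ by \eqref{E2}. H\"older's inequality and the embeddings of $H^1$ into $L^q(\Omega)$ and $L^q(\pd\Omega)$ then bound the remaining terms by $Ch^{\sigma/4-2/q}\Lambda$, and we take $q=8/\sigma$.

Next, multiplying $\Delta u$ by $\omega r^{-2}u$ and integrating by parts gives
\[
\int\omega r^{-2}|\nabla u|^2\le2\int\omega r^{-2}|\Delta u|+C\int\omega r^{-4}.
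\]
By \eqref{facts} and \eqref{E2b} it follows that
\begin{equation}\label{E2c}
h^2\int\omega r^{-2}|\nabla u|^2\le C\Lambda .
\end{equation}

\paragraph{Third estimate.} Let $b=b_+$. This function has compact support in $\Omega$, we have $I=1$ a.e.\ on $G\cap\{b>0\}$, and
\[
|\nabla b|^2\le Cb\,\omega r^{-2},\qquad|\Delta b|\le C\omega r^{-2}.
\]
We test \eqref{R1} with $bv$. Since $\zeta\Delta v$ and $\zeta\nabla v$ vanish,
\[
\frac12\dds\int bv^2+h^{-2}\int_Gbv^2=-\int W\Delta(bv)=-\int(h^2\Delta v-\theta u)(b\Delta v+2\nabla b\cdot\nabla v)-\int Wv\Delta b .
\]
Recall that $\theta=h^2/\eps^2$. By Young's inequality, \eqref{facts}, \eqref{E2b} and \eqref{E2c}, the right-hand side is at most $-\frac{h^2}2\int b|\Delta v|^2+C\Lambda$. Since $v|\Delta v|\le\frac12(h^{-2}v^2+h^2|\Delta v|^2)$, this and the symmetric estimate give
\begin{equation}\label{E3}
\frac12\dds\int b_\pm(1\mp u)^2+\int_Gb_\pm(1\mp u)|\Delta u|\le C\Lambda .
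\end{equation}

\paragraph{Fourth estimate.} Let $\mathcal E=\int\omega\big(\frac{h^2}2|\nabla u|^2-\frac\theta2u^2-u\hat W\big)$. Taking $\varphi=\omega Z-g$ in \eqref{rel1} and using \eqref{chain}, we find
\begin{align*}
\mathcal E'+P&=\int\nabla Z\cdot(\nabla g-Z\nabla\omega)+\inner f{\omega Z-g}+\int_Gz\,\nabla\omega\cdot\nabla u-h^{-2}\int_G\omega zZ\\
&=:T_1+T_2+T_3+T_4 .
\end{align*}

For $T_1$ we apply the local $H^2$ estimate for the Neumann problem on a cover of $\Omega$ by discs of radius comparable to $R$. Together with \eqref{facts} and $|u|\le1$, it gives
\[
h^4\int\omega R^{-2}\big(|D^2u|^2+R^{-2}|\nabla u|^2\big)\le C_0\int\omega R^{-2}(1+Z^2).
\]
Hence $T_1\le C_0\sigma(P+\sigma^{-1})$ by \eqref{E2}.

For $T_2$ we note that $g=0$ on $\{\delta\le2Lh\}$ and that $|f_0g|\le C\omega r^{-2}h|\nabla u|$. So $T_2\le C\Lambda$ by \eqref{res}, \eqref{E2b} and \eqref{E2c}.

In $T_3$ we write $z\nabla u=\frac12\nabla z^2+z\nabla\hat u$ and integrate the first part by parts. As $|z|\le2$ and $|\nabla\hat u|\le Ch^{-1}\chi_\LL$,
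\[
T_3\le C\Big(\int_{\pd G}\omega R^{-1}+\int\omega R^{-2}+h^{-1}\int_\LL\omega R^{-1}\Big)\le C .
\]

In $T_4$ we use the splitting of $\omega$. On $\{b_c>0\}$ we have $h^{-2}\le Cr^{-2}$, so this part is at most $C\Lambda$. On $G\cap\{b_+>0\}$ we have $\hat u=1$ and $\hat W\ge0$, so
\[
-h^{-2}zZ\le h^{-2}vW\le v|\Delta v|+C,
\]
and symmetrically for $b_-$. The function $b_0$ vanishes near $\pd D$, and $\pd_nz=0$ on $\pd\Omega\cap\{b_0>0\}$. Thus \eqref{rel2} and two integrations by parts give
\[
-h^{-2}\int_Gb_0zZ=-\DD+\frac12\int_Gz^2\Delta b_0-\frac12\int_{\pd\Omega}z^2\pd_nb_0-h^{-2}\int_Gb_0ze\le-\DD+C .
\]
In the last step we used $|D^jb_0|\le C\omega r^{-j}$, and that $\int\omega r^{-2}$ and $\int_{\pd\Omega}\omega r^{-1}$ are bounded.

We now add the two inequalities \eqref{E3}, which absorb the terms involving $|\Delta u|$, and choose $\sigma$ small. This yields
\[
\dds\Big(\mathcal E+\frac12\int b_+(1-u)^2+\frac12\int b_-(1+u)^2\Big)+\frac12P+\DD\le C .
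\]
The expression in brackets is bounded by \eqref{E1}. Therefore $E=P+\DD$ satisfies
\begin{equation}\label{E4}
\int_s^{s+1}E\,ds'\le C\qquad\text{for all }s\ge1 .
\end{equation}
Together with \eqref{E2}, this proves \eqref{wbound}.

\subsection{Limits at fixed times}

Let $\XX$ be the space of functions $X\in H^1_{\rm loc}(\ov\Omega\setminus\Sigma)$ with zero trace on $\Gamma_0$ and
\[
\norm X_\XX^2:=\int\delta^{2\sigma}|\nabla X|^2<\infty .
\]
Every small dyadic annulus around a point of $\Sigma$ is crossed by $\Gamma_0$. So Poincar\'e's inequality gives
\begin{equation}\label{hardy}
\int\delta^{2\sigma-2}X^2\le C_0\norm X^2_\XX\qquad\text{for }X\in\XX .
\end{equation}

We call $s\ge1$ \emph{regular} if $u$ is differentiable at $s$ with values in $(H^1)'$ and if the equations and the estimates \eqref{E1} and \eqref{E2} hold at $s$. Almost every $s\ge1$ is regular.

Let $s$ be regular, and let $0\le\varphi\in H^1$ vanish a.e.\ on $\{v(s)>0\}$. Then $s'\mapsto(u(s'),\varphi)$ is maximal at $s$, so $\inner{\pd_su(s)}\varphi=0$. By \eqref{R1},
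\begin{equation}\label{contact}
(\nabla W(s),\nabla\varphi)=h^{-2}\int_G(I-1)\varphi\le0 .
\end{equation}

\begin{lem}\label{lem:states}
Let $h=h_n\to0$, and let $(u_n,W_n)$ be the values of weak solutions at regular times. Suppose that $E_n\to\bar E<\infty$, $W_n\to W$ in $L^2$ and $u_n\rightharpoonup u$ in $L^2$. Then:
\begin{enumerate}[label=(\alph*)]
\item $uW=|W|$ in $\Omega$ and $u=I$ in $G$; in particular $IW\ge0$ in $G$;
\item $W-pJ\in\XX$ and $\norm{W-pJ}_\XX^2\le C\bar E$;
\item $W$ satisfies \eqref{L3}.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{sign} and \eqref{E1}.

\emph{Part (b).} The bound follows by lower semicontinuity, since $Z_n\to W-pJ$. To identify the trace, let $\varphi$ be smooth and supported near a point of $\Gamma_0$, where $b_0\ge1/C$. Let $\mu\ge0$ be a smooth even function with integral one, supported in $\{|U|\le\frac12\}$. We test \eqref{rel2} with $\chi=h^{-1}\varphi\,\mu(\varrho/h)$.

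As $Z_n$ is bounded in $H^1$ near the support of $\varphi$, the left-hand side tends to $\int_{\Gamma_0}\varphi(W-pJ)$. On the support of $\chi$ we have $\hat\zeta=0$ and $|\zeta|\le2z\zeta$. Since $\norm{\nabla\chi}\le Ch^{-3/2}$, the right-hand side is bounded in modulus by $C(h^{1/2}\DD^{1/2}+h\DD+h)$, which tends to zero.

\emph{Part (c).} It suffices to show that $(\nabla W^\pm,\nabla\psi)\le0$ for all $\psi\in\TT$, because we may then test with $\psi W^\pm$ and add. By symmetry we consider $W^+$, and by a partition of unity we may argue locally. Take first concentric discs $B'\Subset B\Subset\Omega\setminus\Gamma$ and $0\le\psi\in C_c^\infty(B')$. The sequence $W_n$ is bounded in $H^1(B)$. Fix $\gamma>0$.

\emph{Step 1: removing small components.} Choose $W_n'\in C^\infty(\ov B)$ such that $q_n=W_n-W_n'$ has an extension to $\R^2$ that tends to zero in $H^1(\R^2)$. Let $A_n$ be the union of those components of $B\cap\{W_n'>4\gamma\}$ whose diameter is at least $\sqrt h$, and put
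\[
f_n=(W_n'-4\gamma)\chi_{A_n}.
\]
Then $f_n\in H^1(B)$ and $\nabla f_n=\chi_{A_n}\nabla W_n'$. Poincar\'e's inequality on the discarded components shows that $f_n-(W'_n-4\gamma)^+$ is $O(\sqrt h)$ in $L^2(B')$. Hence $f_n\rightharpoonup f_*:=(W-4\gamma)^+$ in $H^1(B')$.

\emph{Step 2: removing a set of small capacity.} Let $\rho_0=h/\sqrt{c_0\gamma}$ be as in Lemma~\ref{lem:sat}, and let $c_1>0$ be a small absolute constant. Consider the points $x\in B'$ with
\[
\norm{\nabla W_n}_{L^2(B_{\rho_0}(x))}>c_1\gamma .
\]
They are covered by discs of radius $2\rho_0$ whose number is bounded independently of $n$. As $d=2$ and $\rho_0\to0$, there are logarithmic cutoff functions $0\le\chi_n'\le1$ that vanish on these discs and tend to $1$ in $H^1(B)$.

The Hardy--Littlewood maximal operator $M$ is bounded on $H^1(\R^2)$ \cite{Kin}. So the functions $\chi_n=\chi_n'(1-Mq_n/\gamma)^+$ also tend to $1$ in $H^1(B)$.

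\emph{Step 3: $v_n=0$ wherever $\chi_nf_n>0$ in $B'$, for large $n$.} Let $x$ be such a point and let $\rho\le\rho_0$. Since $\rho_0<\sqrt h/2$, every circle around $x$ of radius at most $\rho$ contains a point where $W_n'>4\gamma$. Integrating along these circles, we see that the mean of $W_n'$ over $B_\rho(x)$ is at least $4\gamma-C\norm{\nabla W_n'}_{L^2(B_\rho(x))}$.

As $\chi_n(x)>0$, we have $Mq_n(x)<\gamma$ and $\norm{\nabla W_n}_{L^2(B_{\rho_0}(x))}\le c_1\gamma$. For small $c_1$ and large $n$, the mean of $W_n$ over $B_\rho(x)$ is therefore at least $2\gamma\ge\gamma+\theta$. By Poincar\'e's inequality, the function $k=(\gamma+\theta-W_n)^+$ has mean square at most $Cc_1^2\gamma^2$ on $B_\rho(x)$. By \eqref{facts}, $h^2\Delta v_n\ge\gamma-k$ on $\{v_n>0\}$. Lemma~\ref{lem:sat} now gives $v_n(x)=0$.

\emph{Step 4: conclusion.} For $j\ge1$ put $\Theta(y)=\min(jy,1)$. By Step 3, the function $\varphi=\psi\chi_n\Theta(f_n)$ is admissible in \eqref{contact}, and it is bounded in $H^1$. We replace $W_n$ by $W_n'$ and drop the nonnegative term containing $\Theta'$ to obtain
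\[
0\ge(\nabla W_n,\nabla\varphi)\ge\int\chi_n\Theta(f_n)\nabla f_n\cdot\nabla\psi+o(1)\ \longrightarrow\ \int\Theta(f_*)\nabla f_*\cdot\nabla\psi .
\]
Letting $j\to\infty$ and then $\gamma\to0$ gives $(\nabla W^+,\nabla\psi)\le0$.

Near a point of $\pd\Omega\setminus\Gamma$, we flatten the boundary by a conformal map and reflect evenly. For a rectangle, reflection alone suffices. The map is $C^1$ up to the boundary with nonvanishing derivative, by the Kellogg--Warschawski theorem \cite[Theorem 3.5]{Pomm}. Inequality \eqref{contact} and the Neumann condition are preserved. The only change is that $W-\theta$ in the last inequality of \eqref{facts} is multiplied by a function bounded above and below by positive constants. Steps 1--4 thus apply with adjusted constants.
\end{proof}

\subsection{Passing to the limit}

Put $Y=pV$. Stationary solutions are weak solutions, and for them $W\to Y$ by Theorem~\ref{thm:stat}. So \eqref{E4} and Lemma~\ref{lem:states}(b) show that $Y-pJ\in\XX$.

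To prove \eqref{conv}, take any $\alpha_n\to\infty$, any weak solutions, and any rescaled times $s_n\to\infty$. We shift time so that $s_n$ becomes $0$. It suffices to show that, along a subsequence,
\begin{equation}\label{goal}
u_n(0)\to u_\infty\ \text{ in }L^1(\Omega_*),\qquad\int_{-1}^0\norm{W_n-Y}\,ds\to0 .
\end{equation}

\paragraph{Compactness.} For $\varphi\in C_c^\infty(D)$, the functions $s\mapsto(u_n(s),\varphi)$ are equicontinuous by \eqref{R1} and \eqref{E4}. In $G$ we have \eqref{E1}. So along a subsequence $u_n(s)\rightharpoonup u(s)$ in $L^2$, locally uniformly in $s\le0$. The limit $u$ is weakly continuous, and $u(s)=I$ in $G$.

Let $\nu_n$ be the image of Lebesgue measure under the map
\[
s\mapsto(s,W_n(s),E_n(s))\in(-\infty,0]\times L^2\times[0,\infty).
\]
A bound on $E_n$ gives a bound on $Z_n$ in $W^{1,6/5}$, which embeds compactly into $L^2$. By \eqref{E4} and Prokhorov's theorem, a subsequence of $\nu_n$ converges narrowly on bounded time intervals to a measure $\nu$. Its first marginal is Lebesgue measure, and $E$ is $\nu$-integrable on bounded time intervals.

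Every point $(s,W,E)$ in the support of $\nu$ is a limit of values taken at regular times. Hence Lemma~\ref{lem:states} applies to it, with $u=u(s)$. In particular $X=W-Y$ belongs to $\XX$, with $\norm X_\XX^2\le C(1+E)$.

\paragraph{A differential inequality.} Let $\psi\in\TT$ and $0\le\xi\in C_c^1(-\infty,0)$. Since $(I-u_n)Y\ge0$ in $G$, equation \eqref{R1} gives
\[
-\int\xi'\,(u_n,\psi Y)\,ds+\int\xi\,(\nabla W_n,\nabla(\psi Y))\,ds\ge0 .
\]
All the measures $\nu_n$ are carried by a closed set on which $\norm W^2_{H^1(\Omega')}\le C(1+E)$, where $\Omega'\subset\Omega$ is a neighbourhood of $\Omega\cap\supp\psi$ at positive distance from $\Gamma$. On this set $(\nabla W,\nabla(\psi Y))$ is continuous and bounded by $C(1+E)^{1/2}$. By \eqref{E4} it is uniformly integrable, so we may pass to the limit. With $H_\psi(s)=\int\psi\,(|Y|-u(s)Y)$, inequality \eqref{mono} then yields
\begin{equation}\label{diff}
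\int\xi'H_\psi\,ds\ge\int\xi\,(\nabla X,\nabla(\psi X))\,d\nu .
\end{equation}

Let $\omega_0$ be the weight $\omega$ for $h=0$, so that $\omega_0$ is comparable to $\delta^{2\sigma}$ and $|\nabla\omega_0|\le C_0\sigma\omega_0/\delta$. We apply \eqref{diff} to $\omega_0$, cut off at distance $\rho_1$ from $\Sigma$ and at distance $\rho_2$ from $\Gamma$. We let $\rho_2\to0$ first and then $\rho_1\to0$. The terms containing the gradients of the cutoffs tend to zero, by Hardy's inequality at $\Gamma_0$, where $X$ has zero trace, and by \eqref{hardy}, respectively. They are dominated by a multiple of $1+E$. Thus \eqref{diff} holds for $\psi=\omega_0$.

By \eqref{hardy}, if $\sigma$ was chosen small enough,
\[
(\nabla X,\nabla(\omega_0X))\ge(1-C_0\sigma)\int\omega_0|\nabla X|^2\ge C^{-1}\norm X^2 .
\]
On the other hand, Lemma~\ref{lem:states}(a) gives
\[
0\le|Y|-uY=|Y|-|W|+u(W-Y)\le2|X| .
\]
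So $H=H_{\omega_0}$ satisfies $0\le H(s)\le C\norm X$ for $\nu$-a.e.\ $(s,W,E)$. Consequently
\[
H'+C^{-1}H^2\le0\qquad\text{in the sense of distributions on }(-\infty,0).
\]

\paragraph{Conclusion.} The function $H$ is continuous, nonnegative and bounded on $(-\infty,0]$. If it were positive somewhere, the last inequality would make it unbounded as $s\to-\infty$. Hence $H\equiv0$.

By \eqref{diff}, $W=Y$ holds $\nu$-a.e., and uniform integrability gives the second limit in \eqref{goal}. From $H(0)=0$ we obtain $u(0)=u_\infty$ in $\Omega_*$. Since $|u_\infty|=1$ there,
\[
\int_{\Omega_*}|u_n(0)-u_\infty|=\int_{\Omega_*}(1-u_n(0)u_\infty)\to0 .
\]
This completes the proof of Theorem~\ref{thm:time}.

\begin{remark}
The decisive use of $d=2$ is in Lemma~\ref{lem:states}(c). In three dimensions, the cells of size $h$ that carry a fixed fraction of the critical energy can have total capacity of order one. We do not know whether Theorem~\ref{thm:time} holds in that case.
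\end{remark}

\section{The stationary problem}\label{sec:stat}

\begin{thm}\label{thm:stat}
Let $\Omega$ be as in \eqref{A1}, and let $(u,w)\in H^2_n\times H^2_n$ denote an arbitrary stationary solution of \eqref{CH}.
\begin{enumerate}[label=(\roman*)]
\item Under \eqref{GLSass}, for all $\alpha,\eps>0$,
\[
\norm w_{L^\infty}\le4\sqrt{\alpha\eps}+\eps^{-1}.
\]
\item Assume \eqref{A1} and \eqref{A2}, and let $\alpha\eps^3\to\infty$ with $\eps$ bounded. Then, for every $q<\infty$,
\[
w/\sqrt{\alpha\eps}\to pV\ \text{ in }L^q(\Omega),\qquad u\to u_\infty\ \text{ in }L^q(\Omega_*).
\]
On each compact subset of $D\cap\{V\neq0\}$, the equality $u=u_\infty$ holds once $\alpha\eps^3$ is large enough.
\end{enumerate}
\end{thm}

Part (ii) shows that the order $\sqrt{\alpha\eps}$ in (i) cannot be lowered.

\subsection{Uniform estimates}

\paragraph{First estimate.} Here we write $G=\Omega\setminus D$, so that $h^2\Delta W=\chi_G(u-I)$. Consider $F=W+v$. By \eqref{facts}, almost everywhere,
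\[
h^2\Delta F=\chi_G(1-I)\ge0\ \text{ on }\{v=0\},\qquad h^2\Delta F\ge-v+W-\theta\ge F-\theta-4\ \text{ on }\{v>0\}.
\]
Testing with $(F-\theta-4)^+$ shows that this function is constant. If the constant were positive, then $\Delta F=0$ would force $v=0$ in $\Omega$ and $I=1$ in $G$, contrary to \eqref{GLSass}. Thus $W\le F\le4+\theta$. By symmetry $|W|\le4+\theta$, which is (i).

\paragraph{Second estimate.} From now on we are in the setting of (ii), so $h\to0$ and $\theta\to0$. Let $\varphi$ be smooth with support disjoint from $\ov{G_-}$. On this support,
\[
-\Delta W=h^{-2}\chi_Gv\ge0 .
\]
Testing first with $\varphi^2(5-W)\ge0$ and then with $\varphi^2$ gives
\begin{equation}\label{S2}
\int\varphi^2|\nabla W|^2+h^{-2}\int_G\varphi^2v\le C_\varphi .
\end{equation}
The symmetric estimate holds away from $\ov{G_+}$.

Hence $u\to I$ in $L^q(G)$. Along a subsequence, $W\to Y$ weakly in $H^1_{\rm loc}(\ov\Omega\setminus\Gamma)$ and strongly in $L^q$, for some bounded function $Y$. By \eqref{sign} we have $IY\ge0$ in $G$, and by \eqref{R1} the function $Y$ satisfies \eqref{L2}.

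\subsection{Passing to the limit}

\paragraph{The complementarity condition.} We verify \eqref{L3} for $Y$. By a partition of unity and by symmetry, we may assume that $\psi$ is smooth and has small support disjoint from $\ov{G_-}$. There are two cases.

Suppose first that the support is also disjoint from $\ov D$, which covers the points of $\pd\Omega\setminus\Gamma$. By approximation we may take $\psi=\varphi^2$ with $\varphi$ smooth. By \eqref{facts} and \eqref{S2},
\[
(\nabla W,\nabla(\varphi^2W))=h^{-2}\int\varphi^2vW\le\int\varphi^2v\Delta v+C\theta\le\int v^2|\nabla\varphi|^2+C\theta\to0 .
\]
Weak lower semicontinuity gives \eqref{L3}.

Suppose next that the support lies in a ball $B\Subset\Omega\setminus\ov{G_-}$. Both $W$ and $Y$ are superharmonic in $B$, and we take the lower semicontinuous representative of $Y$. If $Y(x)>0$, then the mean of $Y$ over some ball around $x$ is positive. By the mean value inequality, there is $\gamma>0$ such that $W\ge2\gamma$ in a fixed neighbourhood of $x$ for small $h$. Lemma~\ref{lem:sat} with $k=0$ gives $v=0$, and hence $\Delta W=0$, in a smaller fixed neighbourhood.

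The nonnegative measure $-\Delta Y$ therefore vanishes on the open set $\{Y>0\}$. The radial mollifications $Y_\rho$ of $Y$ satisfy $Y_\rho\le Y$, so
\[
(\nabla Y,\nabla(\psi Y))=\lim_{\rho\to0}\int\psi Y_\rho\,d(-\Delta Y)\le0 .
\]

\paragraph{The profile at an edge.} Let $x_h\in\Gamma_0$ converge to a point of $\Gamma_0$. We choose coordinates in which the normal at that point, directed into $G_+$, is $e_d$. The functions $u(x_h+hy)$ and $W(x_h+hy)$ are bounded and have bounded Laplacians. Along a subsequence they converge in $C^1_{\rm loc}(\R^d)$ to a bounded solution of
\begin{equation}\label{entire}
\Delta\tilde W=\tilde u-\sgn y_d,\qquad\tilde W+\Delta\tilde u\in\beta(\tilde u)\qquad\text{in }\R^d .
\end{equation}

We claim that $z=\tilde u-U(y_d)$ and $Z=\tilde W-\Phi(y_d)$ vanish. By \eqref{profile} and the monotonicity of $\beta$, we have $\Delta Z=z$ and $z(Z+\Delta z)\ge0$. Hence
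\[
\Delta(Z^2+z^2)\ge2|\nabla Z|^2+2|\nabla z|^2 .
\]
A bounded subharmonic function in a half-space is bounded by the supremum of its boundary values. So the supremum $m$ of $Z^2+z^2$ over $\R^d$ is approached on $\{y_d=0\}$. Translating along this hyperplane and taking a limit, we obtain a solution of \eqref{entire} for which $Z^2+z^2$ attains its supremum $m$.

For this solution, the strong maximum principle and the last inequality show that $Z$ and $z$ are constant. Then $z=\Delta Z=0$. In the strip $\{|y_d|<a\}$ we thus have $|\tilde u|<1$, and so $Z=-\Delta z=0$. Hence $m=0$, which proves the claim.

\paragraph{The values on the edge.} Let $B$ be a small ball centred on $\Gamma_0$, and put $Q=(W-p)^2+v^2$. For $\theta\le p$, \eqref{facts} gives
\[
\tfrac12h^2\Delta Q\ge-(W-p)v+v(W-\theta)\ge0\qquad\text{in }G_+ .
\]
By the previous step, $Q\to0$ uniformly on $\ov B\cap G_+\cap\{\dist(\cdot,\Gamma)=ah\}$. Fix $\eta>0$. For small $h$, the function that equals $(Q-\eta)^+$ on $G_+\cap\{\dist(\cdot,\Gamma)>ah\}$ and vanishes elsewhere is therefore subharmonic in $B$. Letting $h\to0$ and then $\eta\to0$, we find that $(Y-p)^2\chi_{G_+}$ is subharmonic in $B$.

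Let $\ell$ be the essential upper limit of this bounded function at a point of $\Gamma_0\cap B$. As $G_+$ has density $\frac12$ at that point, the mean value inequality gives $\ell\le\ell/2$. So $\ell=0$, and $Y\to p$ from the side of $G_+$. By symmetry, $Y\to-p$ from the side of $G_-$.

\paragraph{Conclusion.} We have shown that $Y/p$ solves \eqref{LP}. Since stationary solutions exist by \cite[Theorem 2]{GLS}, this supplies the existence statement of Theorem~\ref{thm:limit}. By uniqueness, $Y=pV$ and the whole family converges.

In $D$ the functions $W$ are harmonic, so they converge locally uniformly. Lemma~\ref{lem:sat} with $k=0$, and its symmetric counterpart, then give $u=\sgn V$ on each compact subset of $D\cap\{V\ne0\}$ when $h$ and $\theta$ are small. This completes the proofs of Theorems~\ref{thm:limit} and \ref{thm:stat}.

\begin{thebibliography}{99}

\bibitem{BCFG} E. Beretta, C. Cavaterra, M. Fornoni and M. Grasselli. Optimal control of the fidelity coefficient in a Cahn--Hilliard image inpainting model. \emph{ESAIM Control Optim. Calc. Var.}, 31:62, 2025.

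\bibitem{BSCB} M. Bertalmio, G. Sapiro, V. Caselles and C. Ballester. Image inpainting. In \emph{Proceedings of SIGGRAPH 2000}, pages 417--424, 2000.

\bibitem{BEGanal} A. Bertozzi, S. Esedo\={g}lu and A. Gillette. Analysis of a two-scale Cahn--Hilliard model for binary image inpainting. \emph{Multiscale Model. Simul.}, 6:913--936, 2007.

\bibitem{BEG} A. Bertozzi, S. Esedo\={g}lu and A. Gillette. Inpainting of binary images using the Cahn--Hilliard equation. \emph{IEEE Trans. Image Process.}, 16:285--291, 2007.

\bibitem{Bosch} J. Bosch, D. Kay, M. Stoll and A. J. Wathen. Fast solvers for Cahn--Hilliard inpainting. \emph{SIAM J. Imaging Sci.}, 7:67--97, 2014.

\bibitem{BHS} M. Burger, L. He and C.-B. Sch\"onlieb. Cahn--Hilliard inpainting and a generalization for grayvalue images. \emph{SIAM J. Imaging Sci.}, 2:1129--1167, 2009.

\bibitem{Caff} L. A. Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.}, 4:383--402, 1998.

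\bibitem{CFM} L. Cherfils, H. Fakih and A. Miranville. On the Bertozzi--Esedoglu--Gillette--Cahn--Hilliard equation with logarithmic nonlinear terms. \emph{SIAM J. Imaging Sci.}, 8:1123--1140, 2015.

\bibitem{EG} L. C. Evans and R. F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{GLS} H. Garcke, K. F. Lam and V. Styles. Cahn--Hilliard inpainting with the double obstacle potential. \emph{SIAM J. Imaging Sci.}, 11:2064--2089, 2018. Theorem numbers refer to arXiv:1801.05527.

\bibitem{GSS} M. Grasselli, L. Scarpa and A. Signori. Cahn--Hilliard equations with singular potential, reaction term and pure phase initial datum. arXiv:2404.12113, 2024.

\bibitem{Kin} J. Kinnunen. The Hardy--Littlewood maximal function of a Sobolev function. \emph{Israel J. Math.}, 100:117--124, 1997.

\bibitem{Lam} K. F. Lam. Global and exponential attractors for a Cahn--Hilliard equation with logarithmic potentials and mass source. \emph{J. Differential Equations}, 312:237--275, 2022.

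\bibitem{Orzan} A. Orzan, A. Bousseau, H. Winnem\"oller, P. Barla, J. Thollot and D. Salesin. Diffusion curves: a vector representation for smooth-shaded images. \emph{ACM Trans. Graph.}, 27(3), 2008.

\bibitem{Pomm} Ch. Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{Ransford} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
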